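# Interacting electrons beyond the Fermi liquid: Conductance from the persistent current of a mirror ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductance of an interacting sample is related to the slope of the persistent current of a ring made of the sample and its particle-hole conjugate mirror image. The relation holds sample by sample, for any disorder, interaction strength and number of channels. Neither a Fermi liquid nor a conformal fixed point is assumed. The error at finite ring length is bounded in terms of the gap of the ring and the mean heat capacity of the sample, and the latter is shown to vanish at low temperature for every finite sample. The relation therefore becomes exact in long rings whose gap remains of the order of the level spacing. Otherwise the conductance is an average over the levels that collapse.

---

The idea that transport can be read from the response of a closed system to its boundary conditions goes back to Kohn and to Edwards and Thouless [1]. For interacting electrons it is attractive for two reasons. Persistent currents are measured in the same mesoscopic structures as conductances [2], and one would like to know how interactions affect their relation. Moreover, a ground-state energy is much easier to compute than the excited states that enter the Kubo formula.

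For diffusive systems, Berkovits and Avishai [3] combined two earlier relations [4] to write the conductance as the compressibility times the slope of the averaged persistent current. Their argument needs an ensemble average and a Fermi liquid picture. The embedding method [5] treats an individual sample, closed by a long ideal lead, but it assumes that the sample acts as a one-body scatterer. With several coupled channels, the current of such a ring no longer fixes the conductance [6]. At the two-channel Kondo fixed point there is no unitary one-body scattering matrix at all [7]. For junctions described by a conformal boundary condition, Rahmani *et al.* [8] extracted the conductance from static correlations of the junction joined to its mirror image. Recently Furuta *et al.* [9] showed, also within conformal field theory, that the conductance fixes the quadratic shift of the ground-state energy under a small twist of the boundary condition.

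Each of these results starts from an assumed low-energy description. They leave open whether an arbitrary microscopic Hamiltonian obeys such a relation, and how accurately a ring of finite length does so.

In this letter we address both questions. Let $E(\Phi)$ be the ground-state energy of a ring of length $L$ containing the sample and its mirror image, where $\Phi=2\pi\phi/\phi_0$ is the flux. Let $g(T)$ be the Kubo conductance of the sample alone, between infinite leads, in units of $e^2/h$. With $\hbar=k_B=v_F=1$ we prove that

$$
\left|\,g(T)-\pi L\,E''(0)\right|\le\frac{C}{\gamma}\left(\frac{\delta(T)+A/L}{\gamma}\right)^{\alpha},\qquad T=\frac1L, \tag{1}
$$

whenever the ratio in parentheses is below one. Here $\gamma$ is the gap of the ring in units of $2\pi/L$, truncated at one, and $\delta(T)$ is the mean heat capacity of the sample below $T$. The exponent $\alpha>0$ is a numerical constant, $C$ depends only on the number of channels, and $A$ depends on the sample. We then prove that $\delta(T)\to0$ for every sample. The mirror geometry is that of Ref. [8], and at a conformal fixed point the limiting equality is the relation of Ref. [9]. The new results are the bound and its convergence with no assumption of a fixed point.

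We begin with the open system. Each of two leads carries $M$ channels with linear dispersion, spin included. Unfolded, they form $2M$ chiral fields $\psi(x)$, incoming at $x<0$ and outgoing at $x>0$. Let $h(x)$ be their energy density and $j(x)=\frac12{:}\psi^\dagger\sigma\psi{:}$, where $\sigma=\pm1$ distinguishes the two leads. We write $h[w]=\int wh\,dx$ and $j[u]=\int uj\,dx$. With energies measured from the Fermi level,

$$
H_{\rm open}=h[1]+V . \tag{2}
$$

The term $V$ describes the sample and its contacts. It is any Hermitian, number-conserving polynomial in finitely many sample orbitals $d_i$, lead operators smeared with smooth functions supported in $|x|<a$, and their adjoints. The disordered Coulomb lattice of Ref. [3], with tunneling contacts, is an example. With $k=M/2$, the lead operators obey

$$
i\big[h[1],j[u]\big]=j[u'],\qquad i\big[j[u],j[w]\big]=\frac{k}{2\pi}\int uw' .
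$$

Below, $C$ stands for constants that depend only on $M$, whereas terms written $O(L^{-2})$ may depend on $V$.

A weak bias $\pm\frac12{\cal V}e^{\Gamma t}$ applied to the incoming electrons launches the wave $\langle j\rangle=k{\cal V}e^{\Gamma(t-x)}/2\pi$. Behind the sample the wave has the same form, with $k$ replaced by a real number $\rho(\Gamma)$. The current is the difference of the two amplitudes, so the Kubo conductance with broadening $\Gamma$ is $k-\rho(\Gamma)$. As in Monte Carlo work [10], we take $\Gamma=2\pi T$:

$$
g(T)=k-\rho_1,\qquad \rho_n=\rho(2\pi nT). \tag{3}
$$

The equilibrium state is stationary and becomes free far from the sample. It is therefore exactly the free thermal state on each of the half-lines $x<-a$ and $x>a$ taken separately. Between them, the imaginary-time correlator is an analytic function of $x-y+i\tau$, periodic in $\tau$ and decaying with $x-y$. Its Fourier coefficients are the retarded responses at the Matsubara frequencies. Thus

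$$
\langle j(x)j(y)\rangle=-T^2\sum_{n\ge1}n\rho_n\,e^{-2\pi nT(x-y)},\qquad x>a,\ y<-a. \tag{4}
$$

Let $\beta=1/T>2a$. Smearing $x$ and $-y$ over $(\beta/2,\beta)$ and applying the Schwarz inequality to the $n$th coefficient gives $|\rho_n|\le Ce^{4\pi n}$.

To define the thermodynamics of the sample, close the leads into a circle and divide the partition function by that of the leads alone. The Dyson series in $V$ converges uniformly in the circumference. The ratio therefore has a limit $e^{f(\beta)}$ for long circles, independent of the boundary phases. With $e_0$ the infimum of the spectrum of Eq. (2), we put

$$
F=-Tf,\qquad U=-f'(\beta),\qquad \delta(T)=\frac{U-e_0}{T}. \tag{5}
$$

The ring is built as follows. Put $x$ on a circle of length $L>12a$ with antiperiodic boundary conditions. Let $H_0=h[1]$, with $h$ now normal ordered relative to the Fermi sea of the circle. At $x=L/2$ place the mirror sample $\bar V$, obtained from $V$ by complex conjugation and the substitutions $\psi(x)\to\psi^\dagger(L/2-x)$ and $d_i\to\bar d_i^{\,\dagger}$. This rule preserves an interaction $\sum U_{il}(n_i-\frac12)(n_l-\frac12)$ and reverses the sign of the one-body terms. Folding the leads back gives a ring with two arms of length $L/2$. We fix the electron number to that of the Fermi sea plus one for each pair $d_i,\bar d_i$. With $H=H_0+V+\bar V$, the flux enters through

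$$
H(\Phi)=H+\Phi\,j[b_2-b_1]+\frac{k\Phi^2}{4\pi}\int(b_1^2+b_2^2). \tag{6}
$$

The smooth real functions $b_1$ and $b_2$ have unit integral and are supported in $(a,L/4)$ and $(-L/4,-a)$. Their shapes are a choice of gauge. For now the ground state is taken to be nondegenerate, and $\gamma$ refers to the next level with the same electron number.

We first bound the energy from below. Let $q=2\pi/L$ and $w_\pm=(1\pm\cos qx)/2$, so that

$$
H=(h[w_+]+V)+(h[w_-]+\bar V).
$$

The coordinate $(2/q)\tan(qx/2)$ maps the circle onto the line, its Fermi sea onto that of the line, and $h[w_+]$ onto the lead Hamiltonian in Eq. (2). This is the sine-square deformation [11]. It distorts the contact functions only by $O(L^{-2})$. Hence the first bracket is at least $e_0-O(L^{-2})$, and so is the second, which is its mirror image.

On the line a vector potential is a pure gauge, since the gauge function can be returned to zero far away at arbitrarily small cost. Adding $j[u]+(k/4\pi)\int u^2/w_+$ to the first bracket therefore preserves its bound. As $w_+\ge\frac12$ for $|x|<L/4$, every real $u$ supported in $a<|x|<L/4$ satisfies

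$$
H+j[u]+\frac{k}{2\pi}\int u^2\ \ge\ 2e_0-O(L^{-2}), \tag{7}
$$

with a remainder independent of $u$.

For an upper bound we use the thermofield double of the open system. That such states can approximate ground states of coupled systems is an idea familiar from Ref. [12]. Put $K=h[\cos qx]$ and $D=h[\sin qx]$, for which $i[K,D]=qH_0$. The coordinate $Y=q^{-1}{\rm artanh}(\sin qx)$ maps the half ring $|x|<L/4$ onto the line. It takes $K$ to the lead Hamiltonian and the Fermi sea to the free thermal state with $\beta=L$. Let $V^\sharp$ be the operator that becomes exactly $V$ under this map, so that $\|V^\sharp-V\|=O(L^{-2})$.

Let $\Omega$ be the Fermi sea times a state in which each pair $d_i,\bar d_i$ shares one electron equally. The lead fields obey [13]

$$
e^{-\beta K/2}\psi(x)\Omega=\pm i\,\psi(L/2-x)\Omega ,
$$

and the same holds for $\psi^\dagger$. We choose the phase within each pair so that $d_i\Omega=\pm i\bar d_i\Omega$ and $d_i^\dagger\Omega=\pm i\bar d_i^{\,\dagger}\Omega$, with the same sign. Then $\Omega$ is the thermofield double of the uncoupled system, and its modular conjugation acts on even operators as the mirror rule. Araki's theorem on bounded perturbations of thermal states [14] now applies to the normalized vector

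$$
\Psi\propto e^{-\beta(K+V^\sharp)/2}\,\Omega . \tag{8}
$$

It states that $\Psi$ is mirror invariant, is annihilated by $K+V^\sharp-\bar V^\sharp$, and restricts on the half ring to the thermal state of Eq. (2) at $T=1/L$. Clearly $\Psi$ has the prescribed electron number. Commuting $H_0$ through its Dyson series only replaces one factor $V^\sharp$ by a bounded commutator, so $\Psi$ lies in the domain of $H_0$.

The energy of $\Psi$ follows from a virial theorem. The commutator of $D$ with $K+V^\sharp-\bar V^\sharp$ has zero expectation, and mirror symmetry then gives $q\langle H_0\rangle_\Psi=2\langle i[D,V^\sharp]\rangle_\Psi$. On the line $D$ acts as $h[\sinh qY]$. Therefore $i[D,V^\sharp]/q=\dot V+O(L^{-2})$, where $\dot V=i[h[Y],V]$.

The dilation $e^{ish[Y]}$ multiplies the lead Hamiltonian by $e^{-s}$ and takes $V$ to an operator $V_s$ with $dV_s/ds=\dot V$ at $s=0$. Replacing $\beta$ by $e^s\beta$ in $f$ is thus the same as replacing $V$ by $e^sV_s$. Differentiation gives $U=\langle V+\dot V\rangle$, and so

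$$
\langle H\rangle_\Psi=2U+O(L^{-2}). \tag{9}
$$

For a suitable constant $A$, this exceeds the right side of Eq. (7) by at most $q\delta_L$, where $\delta_L=\delta(T)+A/L\ge0$.

We next compare $\Psi$ with the ground state. Rescale lengths so that $L=2\pi$, and subtract $E(0)$ from $H$. Then $\langle H\rangle_\Psi\le\delta_L$, and the right side of Eq. (7) may be replaced by $-\delta_L$. Let $P$ project on the ground state, $Q=1-P$, $R=Q/H$ and $\Psi_0=P\Psi/\|P\Psi\|$. With $\epsilon=(\delta_L/\gamma)^{1/2}<1$, the gap implies

$$
\|\Psi-\Psi_0\|^2+\langle\Psi-\Psi_0|H|\Psi-\Psi_0\rangle\le3\epsilon^2 .
$$

Since $j$ is unbounded, one more estimate is needed. Write $\|u\|^2=\int(|u|^2+|u'|^2)$. Take a real $u$ as in Eq. (7) with $\|u\|=1$, and put $X=j[u]$ and $c_u=(k/2\pi)\int u^2$. For all real $\lambda$,

$$
H+\lambda X+c_u\lambda^2\ge-\delta_L .
$$

Minimizing over $\lambda$ in the ground state gives $\|PXP\|\le C\epsilon$. Now set $\lambda=-s/2c_u$, multiply on both sides by $G_s=(2\pi)^{-1/4}e^{-(X-s)^2/4}$, and integrate over $s$. The double commutator $[X,[X,H]]=-(k/2\pi)\int u'^2$ is a number, so $\int G_sHG_s\,ds=H+(k/16\pi)\int u'^2$. The two terms containing $\lambda$ integrate to $(1-X^2)/4c_u$. Hence $X^2\le C(1+H)$. For any complex $u$ supported in $a<|x|<L/4$ it follows that

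$$
\|j[u]\Psi_0\|+\|j[u]\Psi\|\le C\|u\|,\qquad
\|j[u](\Psi-\Psi_0)\|+\|Pj[u]\Psi_0\|\le C\epsilon\|u\| . \tag{10}
$$

We can now evaluate the curvature. Second-order perturbation theory in Eq. (6) gives

$$
E''(0)=\frac{k}{2\pi}\int(b_1^2+b_2^2)-2\chi_{11}-2\chi_{22}+4\,{\rm Re}\,\chi_{12}, \tag{11}
$$

where $\chi_{rr'}=\langle j[b_r]\,R\,j[b_{r'}]\rangle_{\Psi_0}$. The resolvent can be removed by passing to a complex gauge in which the vector potential creates almost no excitations. This is a quantitative use of the Reeh–Schlieder property [15].

Let $I_1=(\pi/6,\pi/3)$ and $I_2=-I_1$. Choose a smooth real function of zero mean that is at most $-1$ outside a compact subinterval of $I_r$. Write it as ${\rm Re}\,z(x)$, where $z$ contains only the harmonics $e^{-inx}$ with $n\ge1$. Then $e^{mz}$ has mean value one, has no positive harmonics, and has modulus at most $e^{-m}$ outside the subinterval. Cut it off smoothly inside $I_r$ and normalize. For all $m$ above some $m_0$, this gives a function $v_r$ supported in $I_r$ with

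$$
\int v_r=1,\qquad \|v_r\|\le Ce^{cm},\qquad \sum_{n\ge1}n|\hat v_r(n)|^2\le Ce^{-m}. \tag{12}
$$

Here $\hat v(n)=\int ve^{-inx}dx$, and $c\ge1$ is a numerical constant.

In the Fermi sea, $\langle j(x)j(y)\rangle_\Omega=(k/4\pi^2)\sum_{n\ge1}ne^{in(x-y)}$. Within the half ring, $\Psi$ agrees with $\Omega$ on each side of the sample. Thus $\|j[v_r]\Psi\|\le Ce^{-m/2}$. The function $b_r-v_r$ has zero integral, so it equals $W_r'$ for some $W_r$ supported on the same side of the sample. From $Hj[W_r]\Psi_0=-ij[W_r']\Psi_0$ one obtains the exact identity

$$
\chi_{rr'}=\langle j[b_r]\,R\,j[v_{r'}]\rangle_{\Psi_0}+i\langle j[b_r]\,Q\,j[W_{r'}]\rangle_{\Psi_0}. \tag{13}
$$

The first term will be small, and the second is an equal-time correlator.

Across the sample, that correlator is known in the state $\Psi$ from Eq. (4). In terms of $\xi=\tan(\pi/4-x/2)$ and $\zeta=\tan(\pi/4+y/2)$ it reads

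$$
\langle j(x)j(y)\rangle_\Psi=-\frac{(1+\xi^2)(1+\zeta^2)}{16\pi^2}\sum_{n\ge1}n\rho_n(\xi\zeta)^{n-1}. \tag{14}
$$

If every $\rho_n$ were replaced by $\rho_1$, this would be $\rho_1/k$ times the correlator in $\Omega$. We choose the gauge to make this replacement harmless.

Let $b_2$ be a fixed bump in $I_2$, and take $b_1\propto\eta^{-1}B(\xi/\eta)$ with $\eta=e^{-m/6}$. Here $B$ is a fixed smooth function supported in $(0,1)$, with unit integral and vanishing moments of orders $1,\dots,p-1$, where $p\ge6c+2$. Then $\|b_1\|\le Ce^{m/4}$ and $\|W_r\|\le Ce^{cm}$. Since $(1+\xi^2)|dx|=2|d\xi|$, the terms $2\le n\le p$ of Eq. (14) drop out on integration with $b_1$. By the bound on $\rho_n$, and with $m_0$ large enough, the replacement changes $\langle j[b_1]j[W_2]\rangle_\Psi$ by at most $C\eta^p\|W_2\|\le Ce^{-m/3}$.

By Eq. (10), the first term of Eq. (13) is at most $(C/\gamma)e^{m/4}(e^{-m/2}+\epsilon e^{cm})$. In the second term, replacing $Q$ by one and $\Psi_0$ by $\Psi$ costs at most $C\epsilon e^{(c+1/4)m}$. What remains is a Fermi sea correlator, in which we use $in\hat W_r=\hat b_r-\hat v_r$. Dropping $\hat v_r$ costs at most $Ce^{-m/4}$ by Eq. (12). Therefore

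$$
\chi_{rr}\simeq\frac{k}{4\pi^2}\sum_{n\ge1}|\hat b_r(n)|^2,\qquad
\chi_{12}\simeq\frac{\rho_1}{4\pi^2}\sum_{n\ge1}\hat b_1(n)^*\,\hat b_2(n), \tag{15}
$$

with errors at most $(C/\gamma)(e^{-m/4}+\epsilon e^{(c+1/4)m})$.

By Parseval's identity the first sum is $\pi\int b_r^2-\frac12$, and the real part of the second is $-\frac12$. On substitution in Eq. (11) the gauge-dependent terms cancel, leaving $E''(0)\simeq(k-\rho_1)/2\pi^2=g/\pi L$. Finally choose $m$ so that $e^{-(c+1/2)m}=\epsilon$, or take $m=m_0$ if that is larger. This proves Eq. (1), with $\alpha=1/(8c+4)$.

It remains to show that $\delta(T)\to0$. The question is closely tied to that of a lower bound on impurity entropy, which has been studied in field theory [16]. For the Hamiltonian (2) it can be settled by two variational arguments.

First, lay a long free circle of length $2\Lambda$ alongside the ring on two stretches of length $L/8$, centered at $x=\pm L/4$. Let the stretches be a distance $\Lambda$ apart along the long circle. On each stretch introduce a vector potential that rotates the channels of the ring into those of the circle by a total angle $\pi/2$. Up to a gauge transformation, the result is two disconnected circles of length $\Lambda+L/2$, one carrying $V$ and the other $\bar V$.

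The diamagnetic term of this vector potential is $C/L$. Its linear term transfers an electron between ring and circle, so it has zero expectation in the product of their Gibbs states. The bulk free energy of a length $L$ of lead and the Casimir energy are both of order $T$ when $T=1/L$. The Peierls–Bogoliubov inequality, with $\Lambda\to\infty$, then gives

$$
2F\le F_{\rm ring}+CT,\qquad T=1/L, \tag{16}
$$

where $F_{\rm ring}=-T\ln{\rm Tr}\,e^{-\beta H}$, with the original zero of energy and all electron numbers included.

Put $\tilde f=f+\beta e_0$, so that $\tilde f'=-\delta/\beta$. Since $F_{\rm ring}\le\langle H\rangle_\Psi$, Eqs. (9) and (16) give $\tilde f+\delta=\beta(U-F)\ge-C$ for large $\beta$. This says that $(\tilde f+C)/\beta$ is nonincreasing.

Its limit is $\lim(e_0-F)$, and this is nonnegative. Indeed, a polynomial in compactly supported fields that nearly minimizes Eq. (2), together with its mirror image, provides a trial state for any long ring. Thus $\limsup F_{\rm ring}\le2e_0$, and Eq. (16) gives $\limsup F\le e_0$. It follows that $\tilde f\ge-C$. Because $\delta_L\ge0$, the function $\tilde f+A/\beta$ is also nonincreasing. Hence $\tilde f$ has a finite limit as $\beta\to\infty$.

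Second, return to a single sample on a long circle and give it the inverse temperature profile $\vartheta(x)=\beta[1-\kappa\varphi(x/\beta)]$. Here $|\kappa|\le\frac12$, and $0\le\varphi\le1$ is a fixed bump equal to one on $[-\frac12,\frac12]$. Put $\beta'=(1-\kappa)\beta$. The coordinate $\int\beta'dx/\vartheta$ makes the profile uniform without moving the contacts. The Schwarzian transformation law of $h$ [17], normal ordered here relative to the infinite line, gives

$$
\ln{\rm Tr}\,e^{-h[\vartheta]-\beta'V}=f(\beta')+\frac{\pi M}{6}\int\frac{dx}{\vartheta}+\frac{M}{24\pi}\int\frac{\vartheta'^2}{\vartheta}\,dx ,
$$

up to terms that vanish for a long circle. The left side is convex in $\kappa$, so it lies above its tangent at $\kappa=0$. The two integrals differ from linear functions of $\kappa$ by at most $C\kappa^2$. Thus $f(\beta')-f(\beta)+C\kappa^2$ is bounded below by a multiple of $\kappa$. As both signs of $\kappa$ are allowed, the coefficient must be the derivative $\beta U$. Equivalently,

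$$
\tilde f(\beta')-\tilde f(\beta)\ge\kappa\,\delta(T)-C\kappa^2 . \tag{17}
$$

The left side tends to zero, so $\limsup\delta\le C\kappa$ for every small $\kappa>0$. Together with $\delta\ge-AT$, this proves that $\delta(T)\to0$.

Combining the two results and restoring units, one finds that if $\gamma$ stays bounded away from zero, then

$$
g\!\left(T=\frac{\hbar v_F}{k_BL}\right)=-\frac{\pi\phi_0}{2M}\,\frac{\partial N}{\partial\mu}\,\frac{\partial I}{\partial\Phi}\bigg|_{\Phi=0}+o(1),\qquad L\to\infty . \tag{18}
$$

Here $I=-(2\pi/\phi_0)\,\partial E/\partial\Phi$ is the persistent current, and $\partial N/\partial\mu=ML/\pi\hbar v_F$ is the compressibility of the ideal arms. In particular, if either side has a limit, so does the other, and it is the zero-temperature conductance. Equation (18) has the form proposed in Ref. [3], but it holds for a single realization, whether ballistic, diffusive or localized. In this ring, interactions cannot enhance the slope of the persistent current while suppressing the conductance.

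The proof also describes what happens when the gap closes faster than $1/L$. Equation (16) and the convergence of $\tilde f$ bound ${\rm Tr}\,e^{-L(H-2e_0)}$. The number of levels within any fixed multiple of $1/L$ of the ground state is therefore bounded. Every sequence of lengths then has a subsequence along which finitely many levels collapse, with a width $\omega\to0$ in units of $2\pi/L$, while the others stay above a fixed $\gamma$.

Let $P$ project on the collapsing levels. Then $\|PXP\|\le C(\delta_L+\omega)^{1/2}$, and Eq. (13) acquires the term $-i\langle j[b_r]Rj[W_{r'}]H\rangle_{\Psi_0}$, of size at most $C\omega\|b_r\|\|W_{r'}\|/\gamma$. Both vanish in the limit at fixed $m$, and the other estimates carry over. Taking $L\to\infty$ and then $m\to\infty$, we find that $g$ approaches $\pi L$ times the right side of Eq. (11), evaluated in $\Psi_0$. So, with no condition on the spectrum, the conductance is asymptotically a weighted mean of the eigenvalues of the curvature matrix of the lowest multiplet.

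This averaging cannot be avoided. Suppose a conserved occupation number selects between two noninteracting scatterers with equal $e_0$ and different conductances. The open system then measures the mean conductance, while the ring has a collapsing level for each value.

As a check, consider noninteracting electrons with scattering matrix $S$ at the Fermi level and transmission eigenvalues $\tau_n$. The mirror sample has scattering matrix $S^\dagger$, so $\gamma\to1$. A round trip is described by $S^\dagger e^{-i\Phi\sigma/2}Se^{i\Phi\sigma/2}$. Its eigenvalues are $e^{\pm i\lambda_n}$, with $\sin(\lambda_n/2)=\sqrt{\tau_n}\sin(\Phi/2)$. A chiral channel twisted by $\lambda$ has ground-state energy $\lambda^2/4\pi L$. To leading order in $1/L$, therefore,

$$
E(\Phi)-E(0)=\frac{2}{\pi L}\sum_{n=1}^{M}\arcsin^2\!\left(\sqrt{\tau_n}\,\sin\frac{\Phi}{2}\right). \tag{19}
$$

This gives $\pi LE''(0)=\sum_n\tau_n$, the Landauer formula. The mirror cancels the channel-mixing phases that obstruct the usual embedding method [6].

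In conclusion, we have shown that the conductance of any finite interacting sample is determined by the flux response of the lowest levels of a mirror ring, and by its ground-state energy alone when the ring has a gap of order $1/L$. The inequality (1) also holds at finite length, and its constants $C$ and $\alpha$ do not depend on the sample. It is uninformative in a crossover where $\delta$ is of order one, and we have not tried to optimize $\alpha$. The proof requires ideal leads with linear dispersion, so rings that are interacting and disordered throughout remain outside its scope.

---

[1] W. Kohn, Phys. Rev. **133**, A171 (1964); J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).

[2] L. P. Lévy *et al.*, Phys. Rev. Lett. **64**, 2074 (1990); V. Chandrasekhar *et al.*, Phys. Rev. Lett. **67**, 3578 (1991); A. C. Bleszynski-Jayich *et al.*, Science **326**, 272 (2009).

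[3] R. Berkovits and Y. Avishai, Phys. Rev. Lett. **76**, 291 (1996), arXiv:cond-mat/9511077.

[4] E. Akkermans and G. Montambaux, Phys. Rev. Lett. **68**, 642 (1992); B. L. Altshuler, Y. Gefen and Y. Imry, Phys. Rev. Lett. **66**, 88 (1991).

[5] J. Favand and F. Mila, Eur. Phys. J. B **2**, 293 (1998); O. P. Sushkov, Phys. Rev. B **64**, 155319 (2001); R. A. Molina *et al.*, Phys. Rev. B **67**, 235306 (2003); V. Meden and U. Schollwöck, Phys. Rev. B **67**, 193303 (2003); T. Rejec and A. Ramšak, Phys. Rev. B **68**, 035342 (2003).

[6] A. Freyn, G. Vasseur, P. Schmitteckert, D. Weinmann, G.-L. Ingold, R. A. Jalabert and J.-L. Pichard, arXiv:0909.5048.

[7] J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B **506**, 565 (1997).

[8] A. Rahmani, C.-Y. Hou, A. Feiguin, C. Chamon and I. Affleck, Phys. Rev. Lett. **105**, 226803 (2010); A. Rahmani *et al.*, Phys. Rev. B **85**, 045120 (2012).

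[9] Y. Furuta, Y. Kusuki, T. Onagi and Y. Tang, arXiv:2611.27002, Sec. VII.

[10] See, for example, N. Paris, O. Bouverot-Dupuis and C. Mora, arXiv:2607.07797.

[11] H. Katsura, J. Phys. A **45**, 115003 (2012).

[12] J. Maldacena and X.-L. Qi, arXiv:1804.00491.

[13] A. Wassermann, Invent. Math. **133**, 467 (1998).

[14] H. Araki, Publ. RIMS Kyoto **9**, 165 (1973); J. Dereziński, V. Jakšić and C.-A. Pillet, Rev. Math. Phys. **15**, 447 (2003).

[15] H. Reeh and S. Schlieder, Nuovo Cimento **22**, 1051 (1961).

[16] D. Friedan and A. Konechny, Phys. Rev. Lett. **93**, 030402 (2004); J. Stat. Mech. P03014 (2006); "Can a Quantum Impurity Lose an Infinite Amount of Entropy upon Cooling?", arXiv:2612.21074.

[17] C. J. Fewster and S. Hollands, Rev. Math. Phys. **17**, 577 (2005); K. Gawędzki, E. Langmann and P. Moosavi, J. Stat. Phys. **172**, 353 (2018).
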